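\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\him}{him}

\title[Circumradii of few points and the Helly dimension]{Circumradii of few points determine the Helly dimension of polyhedral Minkowski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A unit ball has the $(m.k)$-intersection property if any $m$ of its translates meet whenever every $k$ of them do. Lindenstrauss showed in 1964 that this property extends to families of every size once $m$ exceeds roughly $3.41k$. We prove that $m=k+2$ suffices for every symmetric polytope, and more generally for every unit ball with a polyhedral vertex. For $k=2$ this cannot be lowered. If the ball has a simple vertex, then $m=k+1$ suffices, which solves the problem completely for these balls. The proofs combine a circumradius criterion with a determinant identity that produces a second circuit of outer normals from a given one.

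\section{Introduction}

Let $\M^n=(\R^n,\|\cdot\|)$ be a \emph{Minkowski space} with unit ball $\B=-\B$. The \emph{circumradius} of a non-empty compact set $S$ is
\[
R(S):=\min\{\rho\ge0: S\subset c+\rho\B\text{ for some }c\in\R^n\}.
\]
For $m>k\ge2$, we say that $\B$ has the \emph{$(m.k)$-intersection property}, or \emph{$(m.k)$-IP}, if any $m$ translates of $\B$ have a common point provided that every $k$ of them do. Repetitions are allowed. The \emph{Helly dimension} $\him(\B)$ is the least $s\geq 1$ such that an arbitrary family of translates has a common point provided that every $s+1$ of them do. Thus $\him(\B)\le k-1$ implies the $(m.k)$-IP for every $m$. We are concerned with the converse:
\begin{center}
\emph{How large must $m$ be for the $(m.k)$-IP to imply $\him(\B)\le k-1$?}
\end{center}

For $k=2$ the answer is $m=4$. Hanner \cite{Ha} showed that the $(4.2)$-IP characterizes parallelotopes, which are the bodies of Helly dimension $1$ \cite{SN}. The $(3.2)$-IP holds for the larger class of Hanner polytopes \cite{Ha,HL}. For general $k$, Lindenstrauss \cite[Theorem 4.1]{Lin} proved that
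\begin{equation}\label{eq:lind}
m>\frac{4k-5+\sqrt{8(k-1)^2+1}}{2}\ \sim\ (2+\sqrt2)\,k
\end{equation}
is sufficient. His theorem concerns finite families of balls in any Banach space (cf.\ Remark \ref{rem:radii}). Lima \cite{Li80} settled the case $k=3$ in finite dimension. He showed that the $(4.3)$-IP characterizes the $\ell_\infty$-sums of lines and planes, so $m=4$ suffices there. For $k\ge4$ we know of no improvement of \eqref{eq:lind}, even for polytopes.

Our starting point is an idea of Brandenberg, Gonz\'alez Merino, and Runge \cite[Section 4]{BGR}. To decide when a boundary of a Blaschke-Santal\'o diagram collapses, they translate the $(m.2)$-IP into a statement on the circumradius of $m$ points. They then analyze the outer normals at the touching points of an optimally contained set. We carry this over to all $k$.

We call $p\in\bd(\B)$ a \emph{polyhedral vertex} if the outer normal cone of $\B$ at $p$ is $n$-dimensional and polyhedral. It is a \emph{simple vertex} if this cone is generated by $n$ linearly independent vectors. Every vertex of a polytope is polyhedral. Our first result replaces \eqref{eq:lind} by $m=k+2$ as soon as there is one such point.

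\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $\M^n$ be a Minkowski space whose unit ball $\B$ is a polytope or, more generally, has a polyhedral vertex. Then the following are equivalent.
\begin{enumerate}[i)]
\item $\B$ has the $(k+2.k)$-IP.
\item Among any $k+2$ points there are $k$ with the same circumradius.
\item $\him(\B)\le k-1$.
\item Every non-empty compact set has a subset of at most $k$ points with the same circumradius.
\end{enumerate}
\end{theorem}

For $k=4$ and $k=10$, for instance, \eqref{eq:lind} requires $m\ge10$ and $m\ge31$, while Theorem \ref{thm:main} requires $m\ge6$ and $m\ge12$. The $3$-dimensional cross-polytope has the $(3.2)$-IP and Helly dimension $3$. So the theorem becomes false if $k+2$ is replaced by $k+1$. This example has no simple vertex, and our second result shows that no such example can have one.

\begin{theorem}\label{thm:simple}
Let $k\ge2$ and let $\B$ have a simple vertex. Then $\B$ has the $(k+1.k)$-IP if and only if $\him(\B)\le k-1$.
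\end{theorem}

Call a family of translates of $\B$ \emph{critical} if it has no common point but each proper subfamily has one. The largest size of a critical family is $\him(\B)+1$. The two theorems describe the smaller sizes.

\begin{corollary}\label{cor:sizes}
If $\B$ has a polyhedral vertex, then for every $k\in\{2,\dots,\him(\B)\}$ there is a critical family of size $k+1$ or $k+2$. If $\B$ has a simple vertex, then the sizes of critical families are exactly $2,\dots,\him(\B)+1$.
\end{corollary}

These results do not settle the question for all Banach spaces. We do not improve \eqref{eq:lind} in infinite dimension or for arbitrary balls without a polyhedral vertex. For polytopes without a simple vertex and $k\ge4$, we leave open whether the least sufficient $m$ is $k+1$ or $k+2$.

Section 2 fixes notation and recalls some facts on normal cones. Section 3 gives a criterion for the failure of the $(m.k)$-IP, and Section 4 contains the determinant identity. We prove Theorem \ref{thm:main} in Section 5, and Theorem \ref{thm:simple} and Corollary \ref{cor:sizes} in Section 6.

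\section{Preliminaries}

We write $[m]:=\{1,\dots,m\}$. The \emph{linear hull}, \emph{convex hull}, \emph{boundary}, and set of \emph{extreme points} are denoted by $\lin$, $\conv$, $\bd$, and $\ext$. The \emph{dual norm} is $\|y\|_*:=\max_{x\in\B}y^\top x$, and its unit ball is the \emph{polar} $\B^\circ$. Faces of convex sets are not required to be exposed.

For $y\neq0$, let $L(y)$ be the linear hull of the smallest face of $\B^\circ$ containing $y/\|y\|_*$, and put $L(0):=\{0\}$. Then $L(ty)=L(y)$ for all $t\ne0$, and $L(a)=\R a$ for $a\in\ext(\B^\circ)$. Subspaces are called \emph{independent} if their sum is direct.

A set of $s+1$ vectors is \emph{minimally dependent} if it is the vertex set of an $s$-simplex with $0$ in its relative interior. Its linear dependence is then unique up to a factor and has no zero coefficient. The following result is due to Boltyanski; see \cite[Chapter IV]{BMS} and, for this formulation, \cite[Proposition 4.1]{BGR}.

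\begin{proposition}\label{prop:md}
$\him(\B)$ is the largest $s$ such that $\ext(\B^\circ)$ contains a minimally dependent set of $s+1$ vectors.
\end{proposition}

The \emph{outer normal cone} at $p\in\bd(\B)$ is $C:=\{y: y^\top p=\|y\|_*\}$. We count $\{0\}$ and $C$ among its faces. Let $G\subset G'$ be faces of $C$ with $\dim G'=\dim G+1$. Every $h\in\ext(\B^\circ)\cap(G'\setminus G)$ is called a \emph{neighbor} of $G$, and we write $G_h:=G'$. Since $G=C\cap\lin(G)$, we have
\[
h\notin\lin(G)\qquad\text{and}\qquad\lin(G_h)=\lin(G)+\R h.
\]

\begin{proposition}\label{prop:cone}
Let $C$ be the outer normal cone at a polyhedral vertex $p$.
\begin{enumerate}[i)]
\item $C$ is pointed, and for $y\in C$ the space $L(y)$ is the linear hull of the smallest face of $C$ containing $y$.
\item Every face $G$ of $C$, together with its neighbors, spans $\R^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
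$C$ is the cone over the face $F:=\{y\in\B^\circ:y^\top p=1\}$ of $\B^\circ$. Its non-zero faces are the cones over the faces of $F$, and these are faces of $\B^\circ$. This gives i). It also shows that each extreme ray of $C$ contains a point of $\ext(\B^\circ)$.

The image of $C$ in $\R^n/\lin(G)$ is a pointed polyhedral cone of full dimension, so its extreme rays span the quotient. They are the images of the faces $G'\supset G$ with $\dim G'=\dim G+1$. Each such $G'$ has an extreme ray outside $G$, and hence contains a neighbor of $G$. This gives ii).
\end{proof}

\section{Intersection properties and the circumradius}

For $I\subset[m]$ let
\[
Y_I:=\Big\{(y^1,\dots,y^m)\in(\R^n)^m:\ \sum_{i=1}^m y^i=0,\ \ \sum_{i=1}^m\|y^i\|_*\le1,\ \ y^i=0\text{ for }i\notin I\Big\}.
\]
In the next lemma, the equivalence of i) and ii) extends \cite[Lemma 4.3]{BGR} from $k=2$ to all $k$. Condition iii) is the dual description of intersection properties used by Lima \cite{Li77}.

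\begin{lemma}\label{lem:radius}
For $m>k\ge2$ the following are equivalent.
\begin{enumerate}[i)]
\item $\B$ has the $(m.k)$-IP.
\item $R(\{x^1,\dots,x^m\})=\max_{|I|=k}R(\{x^i:i\in I\})$ for all $x^1,\dots,x^m\in\R^n$.
\item $Y_{[m]}=\conv\big(\bigcup_{|I|=k}Y_I\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\B=-\B$, the translates $x^i+\B$, $i\in I$, meet if and only if $R(\{x^i:i\in I\})\le1$. Together with the homogeneity of $R$, this shows that i) and ii) are equivalent.

The number $R(\{x^i:i\in I\})$ is the distance from $(x^i)_{i\in I}$ to the subspace of constant tuples, measured in the norm $\max_{i\in I}\|x^i\|$. By the Hahn-Banach theorem,
\[
R(\{x^i:i\in I\})=\max_{y\in Y_I}\sum_{i=1}^m(y^i)^\top x^i .
\]
Hence ii) says that the two compact convex sets in iii) have the same support function.
\end{proof}

Outer normals with sum zero certify optimal containment; see \cite[Theorem 2.3]{BK}. The next lemma gives a condition under which no $k$ of them can do this.

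\begin{lemma}\label{lem:certificate}
Let $m>k\ge 2$, and let $y^1,\dots,y^m\in\R^n$ have sum $0$ and not all be $0$. If every $k$ of the spaces $L(y^1),\dots,L(y^m)$ are independent, then $\B$ does not have the $(m.k)$-IP.
\end{lemma}

\begin{proof}
We may assume $\sum_i\|y^i\|_*=1$. Suppose that $\B$ has the $(m.k)$-IP. By Lemma \ref{lem:radius}, there is a convex combination $y=\sum_l\lambda_lz_l$ with $\lambda_l>0$, $z_l\in Y_{I_l}$, and $|I_l|=k$. Then
\[
1=\sum_i\|y^i\|_*\le\sum_i\sum_l\lambda_l\|z_l^i\|_*\le1,
\]
and therefore
\begin{equation}\label{eq:additive}
\|y^i\|_*=\sum_l\lambda_l\|z_l^i\|_*\qquad\text{for every } i\in[m].
\end{equation}
If $y^i=0$, then all $z^i_l$ vanish. Otherwise, \eqref{eq:additive} shows that $y^i/\|y^i\|_*$ is a convex combination, with positive weights, of the points $z_l^i/\|z_l^i\|_*$ with $z^i_l\neq 0$. These points thus lie in the smallest face of $\B^\circ$ containing $y^i/\|y^i\|_*$. In both cases $z_l^i\in L(y^i)$.

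Since $\sum_{i\in I_l}z_l^i=0$, independence gives $z_l=0$ for every $l$. Hence $y=0$, a contradiction.
\end{proof}

\begin{remark}\label{rem:radii}
In \cite{Lin,Li77,Li80} the balls may have different radii. In $\M^n$ this defines the same property. Indeed, by separation, the balls $x^i+\rho_i\B$ meet if and only if
\[
\sum_i(y^i)^\top x^i\le\sum_i\rho_i\|y^i\|_*\qquad\text{whenever}\qquad\sum_iy^i=0.
\]
If Lemma \ref{lem:radius} iii) holds, then by \eqref{eq:additive} it suffices to check this for tuples with at most $k$ non-zero entries.
\end{remark}

\section{An exchange identity}

We say that a vector is \emph{full} in a basis if none of its coordinates in that basis is zero. The following identity yields a second basis in which a given vector is full. It was suggested by the parity arguments of Thomason \cite{Th} and Berman \cite{Be}, which produce a second Hamiltonian cycle or spanning tree of a graph from a given one. We do not use their results.

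\begin{lemma}\label{lem:identity}
Let $r\ge1$ and $q,v^1,\dots,v^{2r}\in\R^r$. For $S\subset[2r]$ with $|S|=r$, let $\Delta(S)$ be the determinant of the vectors $v^j$, $j\in S$, in increasing order of $j$, and put
\[
\omega(S):=(-1)^{\sum_{j\in S}j}\,\Delta(S)\,\Delta([2r]\setminus S).
\]
Let $\mathcal F$ be the family of those $S$ for which $(v^j)_{j\in S}$ is a basis in which $q$ is full. Then
\[
\sum_{S\in\mathcal F}\omega(S)=0 .
\]
\end{lemma}

\begin{proof}
Throughout, $S$ ranges over the $r$-subsets of $[2r]$, and $T,U,J$ over arbitrary subsets. Put
\[
\Phi(T):=\sum_{S\subset T}\omega(S).
\]
Let $A$ be the matrix with columns $v^1,\dots,v^{2r}$. Let $A_T$ arise from $A$ by replacing the columns outside $T$ by zero. Laplace expansion along the first $r$ rows, followed by row operations, gives
\[
(-1)^{r(r+1)/2}\,\Phi(T)=\det\begin{pmatrix}A_T\\A\end{pmatrix}=\det\begin{pmatrix}A_T\\A_{[2r]\setminus T}\end{pmatrix}.
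\]
If $|T|\ne r$, one of the two blocks on the right has fewer than $r$ non-zero columns. Hence $\Phi(T)=0$ for $|T|\neq r$, while $\Phi(T)=\omega(T)$ for $|T|=r$.

Next, let $e(U):=1$ if $q\in\lin(\{v^j:j\in U\})$ and $e(U):=0$ otherwise. Define
\[
g(T):=\sum_{U\subset T}(-1)^{|T\setminus U|}e(U),\qquad\text{so that}\qquad\sum_{T\subset U}g(T)=e(U)
\]
by M\"obius inversion. Suppose that $T$ indexes a basis. For $U\subset T$ we then have $e(U)=1$ exactly if $U$ contains the support of $q$ in this basis. So $g(T)=1$ if $T\in\mathcal F$, and $g(T)=0$ otherwise. It follows that
\begin{equation}\label{eq:double}
\sum_{S\in\mathcal F}\omega(S)=\sum_Tg(T)\Phi(T)=\sum_S\omega(S)\sum_{T\supset S}g(T).
\end{equation}

Finally, let $\omega(S)\ne0$. Then $[2r]\setminus S$ indexes a basis, so $e([2r]\setminus J)=1$ for every $J\subset S$. By inclusion and exclusion,
\[
\sum_{T\supset S}g(T)=\sum_{J\subset S}(-1)^{|J|}\sum_{T\subset[2r]\setminus J}g(T)=\sum_{J\subset S}(-1)^{|J|}=0 .
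\]
Thus the right-hand side of \eqref{eq:double} vanishes.
\end{proof}

\begin{corollary}\label{cor:exchange}
Let $a^1,\dots,a^r$ and $h^1,\dots,h^r$ be bases of a real vector space, $r\ge1$, and let $q$ be full in the first. Then $q$ is also full in a basis that is chosen from these $2r$ vectors and contains at least one $h^j$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:identity} to $a^1,\dots,a^r,h^1,\dots,h^r$. We have $[r]\in\mathcal F$ and $\omega([r])\ne0$, so $\mathcal F$ has another member.
\end{proof}

\section{Unit balls with a polyhedral vertex}

In this section $C$ is the outer normal cone at a fixed polyhedral vertex of $\B$. Starting from a large minimally dependent set, we move its members one by one into a face of $C$. In Lemma \ref{lem:certificate}, that whole face will cost only two vectors.

The difficulty is that a minimally dependent set may split into much smaller ones modulo a single additional vector. Corollary \ref{cor:exchange} allows us to change the set at each step so that exactly one member is lost.

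\begin{definition}
Let $G$ be a face of $C$ and $c\ge1$. A \emph{$c$-circuit over $G$} is a tuple $(a^1,\dots,a^c)$ of points of $\ext(\B^\circ)$ such that the space
\[
\Big\{\gamma\in\R^c:\ \sum_{i=1}^c\gamma_ia^i\in\lin(G)\Big\}
\]
is spanned by a single vector $\alpha$ without zero entries. We call $w:=\sum_i\alpha_ia^i\in\lin(G)$ its \emph{remainder}. It is determined up to a non-zero factor.
\end{definition}

\begin{lemma}\label{lem:step}
Let $c\ge2$, and suppose that there is a $c$-circuit with remainder $w$ over some face of $C$. Then there are a face $G$ of $C$, a neighbor $h$ of $G$, and a $(c-1)$-circuit over $G_h$ whose remainder has the form
\[
\tilde w+\beta h,\qquad \tilde w\in\lin(G),\quad\beta\ne0 .
\]
In particular, this remainder is not zero. If $w\ne0$, we can also achieve $\tilde w\ne0$.
\end{lemma}

\begin{proof}
Among the faces over which $(a^1,\dots,a^c)$ is a $c$-circuit with remainder $w$, choose $G$ of maximal dimension. Put $L:=\lin(G)$ and $W:=L+\lin(\{a^1,\dots,a^c\})$.

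We claim that $W=\R^n$. Otherwise Proposition \ref{prop:cone} ii) provides a neighbor $h\notin W$ of $G$. Then $\sum_i\gamma_ia^i\in L+\R h$ implies $\sum_i\gamma_ia^i\in L$. So the tuple is a $c$-circuit over $G_h$ with the same remainder, contrary to the choice of $G$.

Consequently $\dim(\R^n/L)=c-1$. By Proposition \ref{prop:cone} ii), there are neighbors $h^1,\dots,h^{c-1}$ of $G$ whose images form a basis of $\R^n/L$. We now find a $c$-circuit over $G$ that contains one of them.

Case 1: $w=0$. In $\R^n/L$, the vector $a^c$ is full in the basis $a^1,\dots,a^{c-1}$. By Corollary \ref{cor:exchange}, it is full in a basis that is chosen from $a^1,\dots,a^{c-1},h^1,\dots,h^{c-1}$ and contains some $h^j$. This basis together with $a^c$ is a $c$-circuit over $G$.

Case 2: $w\ne0$. Write $L=L_0\oplus\R w$. The space $\R^n/L_0$ has dimension $c$, and it has the two bases
\[
a^1,\dots,a^c\qquad\text{and}\qquad w,h^1,\dots,h^{c-1}.
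\]
The vector $w$ is full in the first. By Corollary \ref{cor:exchange}, it is full in a basis $b^1,\dots,b^c$ that is chosen from these vectors and contains a member of the second. Since $c\ge2$, the vector $w$ is not full in any basis containing $w$. So all $b^i$ lie in $\ext(\B^\circ)$, and one of them is some $h^j$.

Write $\sum_i\beta_ib^i\in w+L_0$, where all $\beta_i\ne0$. As the $b^i$ form a basis modulo $L_0$, we have $\sum_i\gamma_ib^i\in L$ exactly if $\gamma$ is a multiple of $(\beta_1,\dots,\beta_c)$. Thus $(b^1,\dots,b^c)$ is a $c$-circuit over $G$. Its remainder lies in $w+L_0$ and is therefore not zero.

In both cases, after renumbering, we have a $c$-circuit $(b^1,\dots,b^c)$ over $G$ in which $h:=b^c$ is a neighbor of $G$. Let $\tilde w=\sum_i\beta_ib^i$ be its remainder, which is not zero in Case 2. We have $\sum_{i<c}\gamma_ib^i\in L+\R h$ exactly if $\gamma$ extends to a multiple of $(\beta_1,\dots,\beta_c)$. Hence $(b^1,\dots,b^{c-1})$ is a $(c-1)$-circuit over $G_h$ with remainder $\tilde w-\beta_ch$. This vector is not zero because $h\notin L$.
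\end{proof}

\begin{corollary}\label{cor:circuit}
If $\him(\B)\ge k\ge2$, then there is a $k$-circuit with non-zero remainder over some face of $C$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:md}, there is a $c$-circuit over $\{0\}$ with $c\ge k+1$. Apply Lemma \ref{lem:step} $c-k$ times.
\end{proof}

It remains to split the remainder into two vectors to which Lemma \ref{lem:certificate} applies.

\begin{lemma}\label{lem:split}
Let $G$ be a face of $C$ and $w\in\lin(G)$. Then $w=y-y'$ for some $y,y'\in G$ such that $L(y)$ and $L(y')$ are independent subspaces of $\lin(G)$.
\end{lemma}

\begin{proof}
The polyhedron $P:=\{(y,y')\in G\times G:y-y'=w\}$ is non-empty because $\lin(G)=G-G$. It contains no line because $G$ is pointed. So it has a vertex $(y,y')$.

By Proposition \ref{prop:cone} i), $L(y)$ and $L(y')$ are the linear hulls of the faces of $G$ that contain $y$ and $y'$, respectively, in their relative interiors. If $v\in L(y)\cap L(y')$, then $(y,y')\pm\varepsilon(v,v)\in P$ for small $\varepsilon>0$. Since $(y,y')$ is a vertex, $v=0$.
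\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:radius}, i) and ii) are equivalent, and clearly iv) implies ii).

iii) $\Rightarrow$ iv): Let $S$ be non-empty and compact. Let $\rho$ be the largest circumradius of at most $k$ points of $S$; it exists by compactness. If $\rho=0$, then $S$ is a single point. Otherwise, every $k$ of the sets $x+\rho\B$, $x\in S$, meet. By iii), all of them meet, so $R(S)=\rho$.

i) $\Rightarrow$ iii): Suppose that $\him(\B)\ge k$. By Corollary \ref{cor:circuit}, there is a $k$-circuit $(a^1,\dots,a^k)$ over a face $G$ with remainder $w=\sum_i\alpha_ia^i\ne0$. Write $w=y-y'$ as in Lemma \ref{lem:split}. The $k+2$ vectors
\[
\alpha_1a^1,\ \dots,\ \alpha_ka^k,\ -y,\ y'
\]
have sum $0$. The associated spaces are $\R a^1,\dots,\R a^k,L(y),L(y')$. We check that every $k$ of them are independent.

Consider a relation
\[
\sum_{i=1}^k\gamma_ia^i+v+v'=0,\qquad v\in L(y),\quad v'\in L(y'),
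\]
in which at least two of the $k+2$ summands vanish. Since $v+v'\in\lin(G)$, we have $\gamma=t\alpha$ for some $t\in\R$. If some $\gamma_i$ vanishes, then $t=0$, and so $v=v'=0$ by Lemma \ref{lem:split}. Otherwise the vanishing summands are $v$ and $v'$. Then $tw=0$, which again gives $t=0$. Thus the relation is trivial.

By Lemma \ref{lem:certificate}, $\B$ does not have the $(k+2.k)$-IP.
\end{proof}

\section{Unit balls with a simple vertex}

At a simple vertex we can apply Lemma \ref{lem:step} once more and still split the remainder into two non-zero parts.

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Only one implication needs proof. Suppose that $\him(\B)\ge k$. Let $C$ be the outer normal cone at a simple vertex, generated by linearly independent $u^1,\dots,u^n\in\ext(\B^\circ)$. The faces of $C$ are the cones generated by the subsets of these vectors.

By Corollary \ref{cor:circuit} and Lemma \ref{lem:step}, there is a $(k-1)$-circuit $(a^1,\dots,a^{k-1})$ over a face $G_h$ with remainder
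\[
w=\sum_{i=1}^{k-1}\alpha_ia^i=\tilde w+\beta h,\qquad 0\ne\tilde w\in\lin(G),\quad\beta\ne0 .
\]
Here $h$ is one of the $u^j$ and does not belong to $G$. Hence, in the expansion $w=\sum_j\mu_ju^j$, at least two coefficients are non-zero.

Partition $\{j:\mu_j\ne0\}$ into two non-empty sets $J_1,J_2$ such that $\mu_j$ has constant sign on each. If both signs occur, partition by sign; otherwise any partition will do. For $l=1,2$ put $y^l:=\sum_{j\in J_l}\mu_ju^j$. One of $\pm y^l$ lies in $C$, so Proposition \ref{prop:cone} i) gives
\[
L(y^l)=\lin(\{u^j:j\in J_l\})\subset\lin(G_h).
\]
In particular, $L(y^1)$ and $L(y^2)$ are independent, and neither contains $w$.

The $k+1$ vectors $\alpha_1a^1,\dots,\alpha_{k-1}a^{k-1},-y^1,-y^2$ have sum $0$. Consider a relation
\[
\sum_{i=1}^{k-1}\gamma_ia^i+v^1+v^2=0,\qquad v^l\in L(y^l),
\]
in which at least one summand vanishes. As before, $\gamma=t\alpha$ for some $t\in\R$. If some $\gamma_i$ vanishes, then $t=0$. If $v^1=0$, then $tw\in L(y^2)$, so $t=0$; the case $v^2=0$ is symmetric. In every case $t=0$, and hence also $v^1=v^2=0$.

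By Lemma \ref{lem:certificate}, $\B$ does not have the $(k+1.k)$-IP.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sizes}]
Let $2\le k\le\him(\B)$. By Theorem \ref{thm:main}, there are $k+2$ translates without a common point, every $k$ of which meet. A minimal subfamily without a common point is critical and has $k+1$ or $k+2$ members.

If $\B$ has a simple vertex, Theorem \ref{thm:simple} gives a critical family with exactly $k+1$ members. Two disjoint translates form a critical family of size $2$. By the definition of $\him(\B)$, no critical family has more than $\him(\B)+1$ members.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{thm:simple} also holds if $\B$ is smooth, for a much simpler reason. In that case $L(y)=\R y$ for all $y$, and $\him(\B)=n$. For $k\le n$, Lemma \ref{lem:certificate} then applies to suitable positive multiples of any minimally dependent set of $k+1$ vectors. So the finite-dimensional question remains open only for non-smooth balls without a simple vertex.
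\end{remark}

\end{document}
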